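\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\hCu}{\widehat{\mathrm{Cu}}}
\newcommand{\M}{\mathrm M}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\diag}{\mathrm{diag}}

\title{On inductive limits of type I C*-algebras of stable rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
All sequential inductive limits of separable type I C*-algebras of stable rank one, together with their homomorphisms into C*-algebras of stable rank one, are classified by the Cuntz semigroup of an extension that kills $K_1$. The limits whose homomorphisms are classified by the ordinary Cuntz semigroup are determined exactly.
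\end{abstract}
\maketitle

\section{Introduction}
The Cuntz semigroup can classify homomorphisms without any assumption of simplicity or comparison on the codomain. Let us say that \emph{$\Cu$ classifies homomorphisms from} a separable C*-algebra $A$, with strictly positive element $s_A$, if the following holds for every C*-algebra $B$ of stable rank one: each Cuntz morphism $\alpha\colon\Cu(A)\to\Cu(B)$ with $\alpha[s_A]\le[s_B]$ for some positive $s_B\in B$ is induced by a homomorphism $A\to B$, unique up to approximate unitary equivalence. Extending \cite{ce}, Ciuperca, Elliott, and Santiago proved this for sequential inductive limits of separable continuous-trace C*-algebras over disjoint unions of trees and trees with a point removed \cite[Theorem 1]{ces}. In this paper the building blocks are allowed to be arbitrary separable type I C*-algebras of stable rank one. Their spectra may contain loops and need not be Hausdorff, and their K-theory is not restricted.

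The closest earlier result is due to Robert \cite{robert}. He introduced an augmented semigroup $\Cu^\sim$, and showed that it classifies homomorphisms from inductive limits of one-dimensional noncommutative CW (NCCW) complexes, provided that each building block has trivial $K_1$-group. He noted that this says more than that $K_1$ of the limit vanishes, and suggested that a suitable enlargement of the invariant might classify all inductive limits of one-dimensional NCCW complexes. Adding the group $K_1$ to $\Cu$ does not suffice, as Cantier has shown \cite{cantier1}. Results in the presence of $K_1$ have been obtained under further hypotheses: for instance real rank zero \cite{elliott}, the ideal property \cite{gjl}, or restrictions on the codomain \cite{ael,cantier2,cgstw}.

Our main result provides an enlargement of the kind Robert suggested. To a C*-algebra $A$ of stable rank one we associate an extension $R_A$ of $c_0(K_1(A))$ by a stabilization of the unitization of $A$, whose exponential map sends the minimal projection at $g\in K_1(A)$ to $g$. The invariant $\hCu(A)$ is the ordered semigroup $\Cu(R_A)$, together with the class of the adjoined unit and the subsemigroup $\Cu(A)$. Two morphisms of invariants are called equivalent if they agree approximately up to translation by classes of projections (Definition \ref{invariant}). Every homomorphism with separable domain induces a morphism, which is determined up to this equivalence.

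\begin{theorem}\label{main}
Let $A$ be a sequential inductive limit of separable type I C*-algebras of stable rank one, and let $B$ be any C*-algebra of stable rank one. Then every morphism $\hCu(A)\to\hCu(B)$ is induced by a homomorphism $A\to B$. Two homomorphisms $A\to B$ are approximately unitarily equivalent if and only if they induce equivalent morphisms.
\end{theorem}

The equivalence of morphisms does not enter the resulting isomorphism theorem.

\begin{corollary}\label{iso}
Two sequential inductive limits $A$ and $B$ of separable type I C*-algebras of stable rank one are isomorphic if and only if $\hCu(A)\cong\hCu(B)$.
\end{corollary}

This covers all A$\T$ algebras, all sequential limits of one-dimensional NCCW complexes, and all sequential limits of separable continuous-trace C*-algebras with one-dimensional spectrum. Within the class of Theorem \ref{main} we also find the exact range of validity of the theorems of \cite{ces} and \cite{robert}.

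\begin{theorem}\label{range}
Let $A$ be as in Theorem \ref{main}.

(i) $\Cu$ classifies homomorphisms from $A$ if and only if $K_1(A)=0$ and, for every quotient $Q$ of $A$, the group $K_0(Q)$ is generated by the classes of projections of $Q\otimes\K$.

(ii) $\Cu^\sim$ classifies homomorphisms from $A$ if and only if $K_1(A)=0$.
\end{theorem}

Both theorems use Robert's theorem. What makes it applicable, to type I algebras and to $R_A$, is the following structure theorem. Let $\cN$ denote the class of sequential inductive limits of one-dimensional NCCW complexes.

\begin{theorem}\label{structure}
(i) An extension of one algebra of $\cN$ by another belongs to $\cN$ if and only if its index map is zero.

(ii) Every separable type I C*-algebra of stable rank one belongs to $\cN$. Hence $\cN$ is exactly the class of domains in Theorem \ref{main}.
\end{theorem}

Part (i) is an analogue of the theorem of Lin and R{\o}rdam \cite{lr} on extensions of A$\T$ algebras of real rank zero. Here neither the real rank nor the exponential map is restricted.

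\section{Preliminary definitions and results}
All homomorphisms are $\ast$-homomorphisms. We write $\widetilde A$ for $A$ with a new unit adjoined, even if $A$ is unital. A family of subalgebras \emph{approximates} $A$ if every finite subset of $A$ lies arbitrarily close to some member of the family.

Stable rank one passes to hereditary subalgebras, quotients, stabilizations, inductive limits, and algebras $\prod B_n/\bigoplus B_n$. An extension of algebras of stable rank one has stable rank one exactly when its index map is zero \cite[Proposition 4]{lr}. A separable C*-algebra is stably isomorphic to each of its full hereditary subalgebras \cite{brown}. We use these facts without comment.

\subsection{The Cuntz semigroup}
We follow \cite{cei}. A Cuntz morphism preserves zero, addition, order, suprema of increasing sequences, and compact containment $\ll$. We write $\mathrm V(A)\subseteq\Cu(A)$ for the set of classes of projections.

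Let $A$ have stable rank one. Then $\mathrm V(A)$ is the set of $x$ with $x\ll x$, and Cuntz equivalent projections are unitarily equivalent. The semigroup $\Cu^\sim(A)$ consists of the formal differences $[a]-r[1]$, where $[a]\in\Cu(\widetilde A)$ and the scalar part of $a$ has rank $r<\infty$. It satisfies the axioms of \cite{cei} on suprema and $\ll$, its zero is compact, its positive cone is $\Cu(A)$, and $\Cu^\sim$ preserves sequential inductive limits \cite[Section 3.1]{robert}. For $u,v\in\Cu^\sim(A)$ and $y',y\in\Cu(A)$, \cite[Theorem 4.3]{rw} gives
\begin{equation}\label{cancel}
u+y\le v+y'\ \text{ and }\ y'\ll y\quad\Longrightarrow\quad u\le v.
\end{equation}
Consequently $u+y\ll v+y$ implies $u\ll v$.

If $D$ is separable, there is a sequence of pairs $x_i'\ll x_i$ in $\Cu(D)$ which is \emph{cofinal}, in the sense that whenever $x'\ll x$ we have $x'\le x_i'\ll x_i\le x$ for some $i$ \cite[Lemma 1.3]{aps}. The hypothesis of the next lemma need only be checked on such a sequence.

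\begin{lemma}\label{sequence}
Let $\phi_n,\psi_n\colon D\to B_n$ be homomorphisms. Suppose that, whenever $x'\ll x$ in $\Cu(D)$, we have
\begin{equation}\label{close}
\Cu(\phi_n)(x')\le\Cu(\psi_n)(x),\qquad \Cu(\psi_n)(x')\le\Cu(\phi_n)(x)
\end{equation}
for all large $n$. Then the induced maps $\phi,\psi\colon D\to\prod B_n/\bigoplus B_n$ satisfy $\Cu(\phi)=\Cu(\psi)$.
\end{lemma}
\begin{proof}
Let $a\in\M_k(D)$ be positive and let $\epsilon>0$. For large $n$ we have $[\phi_n((a-2\epsilon)_+)]\le[\psi_n((a-\epsilon)_+)]$. Hence there is $z_n$ such that $z_n^*z_n=\phi_n((a-3\epsilon)_+)$ and $z_nz_n^*$ lies in the hereditary subalgebra generated by $\psi_n((a-\epsilon)_+)$. The sequence $(z_n)$ is bounded, and $z_n^*z_n=z_n^*\psi_n(f(a))z_n$ for $f(t)=\min(t/\epsilon,1)$. Thus $[\phi((a-3\epsilon)_+)]\le[\psi(a)]$. Let $\epsilon\to0$ and use symmetry.
\end{proof}

\subsection{One-dimensional NCCW complexes}
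By a \emph{complex} we mean an algebra
\begin{equation}\label{complex}
C=\{(f,a)\in \mathrm C([0,1],F)\oplus E\mid f(0)=\beta_0(a),\ f(1)=\beta_1(a)\},
\end{equation}
where $E$ and $F=\bigoplus_{j=1}^l\M_{n_j}$ are finite-dimensional and $\beta_0,\beta_1\colon E\to F$ are homomorphisms, not necessarily unital. Its spectrum consists of the \emph{vertices} (the $k$ irreducible representations of $E$) and the interior points of $l$ \emph{edges}. It has stable rank one, and there is an exact sequence
\begin{equation}\label{ktheory}
0\to K_0(C)\to\Z^k\xrightarrow{\ \beta_{1*}-\beta_{0*}\ }\Z^l\to K_1(C)\to0,
\end{equation}
where $\Z^k=K_0(E)$ and $\Z^l=K_1(\mathrm C_0((0,1),F))$. The classes of projections are the nonnegative vectors of $K_0(C)\subseteq\Z^k$.

By \cite[Section 4]{aps}, rank identifies $\Cu(C)$ with the pointwise ordered semigroup of those $\N\cup\{\infty\}$-valued functions on the spectrum that are lower semicontinuous on each closed edge. Here the values at the ends of the edges are computed from the values at the vertices by $\beta_{0*}$ and $\beta_{1*}$. Applying this to $\widetilde C$ shows that the order of $\Cu^\sim(C)$ is also pointwise.

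Complexes are semiprojective \cite[Theorem 6.2.2]{elp}. Thus a homomorphism from a complex to $\prod B_n/\bigoplus B_n$ lifts to $\prod B_n$, and a homomorphism from a complex to an inductive limit is a pointwise limit of homomorphisms factoring through the finite stages.

Classification by $\Cu^\sim$ is defined as for $\Cu$, with $B$ $\sigma$-unital and $s_B$ strictly positive. For $\Cu$ these restrictions make no difference, as one sees by passing to hereditary subalgebras of $B$. The following is taken from \cite[Theorems 1.0.1 and 3.2.2, Proposition 2.3.1]{robert} and \cite[Proposition 5]{ces}.

\begin{proposition}\label{known}
(i) $\Cu$ classifies homomorphisms from every C*-algebra stably isomorphic to a sequential inductive limit of unital complexes with trivial $K_1$-groups.

(ii) If $A$ is separable and of stable rank one, then $\Cu^\sim$ classifies homomorphisms from $A$ if and only if $\Cu$ classifies homomorphisms from $\widetilde A$.

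(iii) Approximately unitarily equivalent homomorphisms into a C*-algebra of stable rank one remain so in any hereditary subalgebra containing their images.
\end{proposition}

Let $\cS$ be the class of separable subhomogeneous C*-algebras such that, for every $k$, the space of classes of $k$-dimensional irreducible representations has dimension at most one. By the subspace and sum theorems of dimension theory, $\cS$ is closed under quotients, extensions, hereditary subalgebras, and matrix algebras. Each unital member of $\cS$ is approximated by unital complexes \cite[Theorem C and Remark 2.2(iii)]{enst}. Also, since complexes are semiprojective, a separable C*-algebra approximated by members of $\cN$ belongs to $\cN$ \cite[Section 3]{thiel}.

\begin{lemma}\label{permanence}
A separable C*-algebra belongs to $\cN$ if and only if it is approximated by members of $\cS$. The class $\cN$ is closed under quotients, unitizations, finite direct sums, sequential inductive limits, hereditary subalgebras, and stable isomorphism.
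\end{lemma}
\begin{proof}
Let $S\in\cS$. If $C\subseteq\widetilde S$ is a complex containing $1$, then $C\cap S$ is the kernel of a character of $C$, and so is a complex (subdivide an edge if necessary, and delete a vertex). These intersections approximate $S$, so $\cS\subseteq\cN$. Since quotients of complexes belong to $\cS$, the first assertion follows. The second is then immediate, once hereditary subalgebras have been dealt with.

Let $H$ be hereditary in $A\in\cN$, and let $X\subset H$ be finite. After a perturbation of $X$, there are positive contractions $e,e'\in H$ such that $e'e=e$ and $e$ acts as a unit on $X$. Choose $S\subseteq A$ in $\cS$ nearly containing $X$, with a positive contraction $b\in S$ close to $e$. Set $c=2(b-1/2)_+$, and let $z=e'c$ have polar decomposition $v|z|$. Since
\[
\|(1-e')\chi_{(1/2,1]}(b)\|\le2\|b-e\|,
\]
we may assume $c^2/2\le z^*z\le c^2$. Conjugation by $v$ then embeds $\overline{cSc}\in\cS$ in $H$. Moreover $vc\approx v|z|=z\approx c$. So if $s\in S$ is close to $a\in X$, then $vcscv^*\approx cac\approx a$.
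\end{proof}

\subsection{Corona algebras}
Let $J$ be stable and $\sigma$-unital, and write $\cQ(J)=\cM(J)/J$. The exponential map identifies $K_0(\cQ(J))$ naturally with $K_1(J)$, and the unit of $\cQ(J)$ is properly infinite and has class zero. By \cite[Section 1]{cuntz}, every class contains a full properly infinite projection of $\cQ(J)$, and full properly infinite projections with the same class are equivalent. Equivalent projections $p$ and $q$ become homotopic in $4\times4$ matrices, and homotopies of unitaries starting at $1$ lift. Thus $p\oplus0_3$ and $q\oplus0_3$ are conjugate by the image of a unitary of $\M_4(\cM(J))$.

\section{Extensions and type I algebras}
We prove Theorem \ref{structure} by reduction to the quotients $\C$ and $\mathrm C_0(0,1)$.

\begin{lemma}\label{point}
If $I\in\cN$ is an ideal of $E$ and $E/I\cong\C$, then $E\in\cN$.
\end{lemma}
\begin{proof}
Lift $(1,-1)\in\C^2=\widetilde E/I$ to a self-adjoint contraction $y$. Let $s$ be a strictly positive contraction of $I$, and set $x=(1-s)^{1/2}y(1-s)^{1/2}$. Then $x$ also lifts $(1,-1)$, and $1-x^2\ge s$. So the range of the homomorphism $\theta\colon \mathrm C_0(-1,1)\to I$, $\theta(f)=f(x)$, contains an approximate unit of $I$. By semiprojectivity, there are an increasing sequence of subalgebras $S_n\in\cS$ with dense union in $I$, and homomorphisms $\theta_n\colon \mathrm C_0(-1,1)\to S_n$ converging pointwise to $\theta$.

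Fix $0<\delta<1$. Let $g\colon\R\to[-1,1]$ equal $t/(1-\delta)$ on $[-1+\delta,1-\delta]$, and the sign of $t$ elsewhere. Choose $k\in \mathrm C_0(-1,1)$ with $0\le k\le1$ and $k=1$ on $[-1+\delta,1-\delta]$. Set
\[
y_n=\theta_n(gk)+(1-\theta_n(k))^{1/2}g(x)(1-\theta_n(k))^{1/2},\qquad z_n=g(y_n).
\]
These elements lift $(1,-1)$, and $y_n\to g(x)$. Let $p_n\in\widetilde E^{**}$ be the support projection of $\theta_n(1-g^2)$. As $p_n\theta_n(k)=p_n$, we have $p_ny_n=y_np_n=p_n\theta_n(gk)$. On the other hand,
\[
\|(1-p_n)(1-y_n^2)\|\le\|1-y_n^2-\theta_n(1-g^2)\|\to0.
\]
For large $n$, therefore, $(1-p_n)z_n$ has spectrum in $\{-1,1\}$ in the corner determined by $1-p_n$. Computing separately under $p_n$ and $1-p_n$, we obtain
\begin{equation}\label{inside}
f(z_n)=\theta_n(f\circ g\circ g)\in S_n\qquad\text{for all }f\in \mathrm C_0(-1,1).
\end{equation}
By \eqref{inside}, $T_n=\overline{(1-z_n^2)S_n(1-z_n^2)}$ is a hereditary subalgebra of $S_n$ that contains $1-z_n^2$ and is invariant under multiplication by $z_n$. Hence $E_n=T_n+\C1+\C z_n$ is an extension of $\C^2$ by $T_n$, and belongs to $\cS$.

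Given a finite set $X\subset I$, choose $f\in \mathrm C_0(-1,1)$ with $f(x)af(x)\approx a$ for $a\in X$. Next choose $\delta$ so small that $g(g(x))\approx x$ and $f\circ g\circ g\approx f$. For large $n$, the algebra $E_n$ contains $z_n\approx x$, and it contains $f(z_n)S_nf(z_n)$, which nearly contains $X$. Thus $\widetilde E\in\cN$, and so $E\in\cN$.
\end{proof}

The next lemma, and the method of its proof, come from the work of Friis and R{\o}rdam \cite{fr}. We include the argument for the form we need.

\begin{lemma}\label{normal}
Let $D$ be unital and of stable rank one, and let $(v_n)$ be a bounded sequence in $D$ with $v_n^*v_n-v_nv_n^*\to0$. Let $\epsilon>0$. For all large $n$, the element $v_n$ is within $\epsilon$ of a normal element whose spectrum lies in a finite union of line segments.
\end{lemma}
\begin{proof}
Let $w=V|w|$ be a normal element of $\prod D/\bigoplus D$, and let $\delta>0$. By stable rank one and \cite[Theorem 5]{pedersen}, some unitary $U$ agrees with $V$ on the spectral projection $\chi_{(\delta,\infty)}(|w|)$. Since $w$ is normal, $U$ commutes with $(|w|-\delta)_+$. So $U(\delta+(|w|-\delta)_+)$ is normal, invertible, and within $2\delta$ of $w$.

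Now cover the spectrum of the normal element $(v_n)$ by a fine finite square grid, and let $\Gamma$ be the union of the sides of the squares. Applying the previous paragraph successively to translates, we remove the centres of all squares from the spectrum by a small normal perturbation. Radial projection in each square then gives a normal element within $\epsilon/2$ of $(v_n)$ with spectrum in $\Gamma$. Lift it using the semiprojectivity of $\mathrm C(\Gamma)$.
\end{proof}

\begin{lemma}\label{line}
If $E$ has stable rank one, $I\in\cN$ is an ideal of $E$, and $E/I\cong \mathrm C_0(0,1)$, then $E\in\cN$.
\end{lemma}
\begin{proof}
By stable rank one, the generator of $\widetilde E/I=\mathrm C(\T)$ lifts to a unitary $u$. It suffices to find a subalgebra of $\widetilde E$ in $\cN$ nearly containing $u$ and a given finite set $X\subset I$. Let $(e_n)$ be a quasicentral approximate unit of $I$, and apply Lemma \ref{normal} to $u(1-e_n)$. Given $0<\epsilon<1$, we obtain for $e=e_n$, with $n$ arbitrarily large, a normal element $w$ with spectrum in a finite union $\Gamma$ of segments such that
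\[
\|w-u(1-e)\|<\epsilon,\qquad \||w|-(1-e)\|<\epsilon.
\]
Then $c=(1-\epsilon-|w|)_+$ belongs to $I$, and $\|c-e\|<2\epsilon$. The algebra $H=\overline{c\widetilde Ec}$ is hereditary in $I$, so it belongs to $\cN$. Since $w$ commutes with $c$, $H$ is an ideal of the C*-algebra $E'=H+\mathrm C^*(1,w)$. Another ideal of $E'$, orthogonal to $H$ and belonging to $\cS$, is
\[
H'=\{f(w)\mid f\in \mathrm C(\Gamma),\ f(z)=0\text{ whenever }|z|\le1-\epsilon\}.
\]
The sum $H\oplus H'$ contains $f(w)$ whenever $f$ vanishes on the finite set $\Gamma\cap\{|z|=1-\epsilon\}$. So $E'/(H\oplus H')$ is commutative and finite-dimensional, and repeated use of Lemma \ref{point} gives $E'\in\cN$. Finally, for small $\epsilon$ and large $n$ we have $a\approx cac\in E'$ for $a\in X$, and $u=u(1-e)+ue\approx w+c^{1/2}uc^{1/2}\in E'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
(i) Necessity holds because members of $\cN$ have stable rank one. Call $Q\in\cN$ \emph{good} if $\cN$ contains every algebra $E$ of stable rank one that has an ideal $I\in\cN$ with $E/I\cong Q$. We must show that every $Q\in\cN$ is good.

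By Lemmas \ref{point} and \ref{line}, $\C$ and $\mathrm C_0(0,1)$ are good. If $Q$ is good, so is $\M_n(Q)$, because the preimage of the corner $Q$ is a full hereditary subalgebra of $E$. If an ideal $J$ of $Q$ and the quotient $Q/J$ are good, so is $Q$: first the preimage of $J$ belongs to $\cN$, and then $E$ does. Hence all complexes are good. Finally, let $Q=\varinjlim C_n$ with each $C_n$ a complex. Then $E$ is the inductive limit of the pullbacks of the extension along the maps $C_n\to Q$. These have zero index maps by naturality, so they belong to $\cN$, and so does $E$.

(ii) Let $A$ be separable, of type I, and of stable rank one. By Zorn's lemma and Lemma \ref{permanence}, there is an ideal $I$ maximal among the ideals of $A$ that belong to $\cN$. Suppose $I\ne A$. Being of type I, $A/I$ has a nonzero commutative hereditary subalgebra $\mathrm C_0(Y)$. This has stable rank one, so $\dim Y\le1$ \cite[Proposition 1.7]{rieffel}. The ideal it generates is stably isomorphic to it, and so belongs to $\cN$. By (i), so does the preimage of that ideal in $A$, contrary to maximality. The last assertion follows from Lemma \ref{permanence}, since complexes are of type I.
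\end{proof}

\section{Limits with trivial $K_1$-group}
We next show that a vanishing $K_1$-group can be transferred from the limit to the building blocks. The operation of adding a vertex is suggested by Robert's reduction \cite{robert}. The compression at the end is the quasidiagonality argument familiar from existence theorems such as those of \cite{de}.

\begin{proposition}\label{trivial}
Let $A\in\cN$. Suppose that $K_1(A)=0$ and that $D=A\otimes\K$ is generated as an ideal by its projections. Then $D$ is a sequential inductive limit of unital complexes with trivial $K_1$-groups. In particular, $\Cu$ classifies homomorphisms from $A$.
\end{proposition}
\begin{proof}
A suitable sequence of orthogonal projections generates a full hereditary subalgebra of $D$, whose stabilization is isomorphic to $D$. So $D$ has an approximate unit $(r_n)$ of projections.

Given a complex $C$ as in \eqref{complex}, let $C^\sharp\supseteq C$ be the complex obtained by replacing $\M_{n_j}$ by $\M_{n_j+1}$ and $E$ by $E\oplus\C^l$, with the boundary conditions
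\[
f_j(0)=\diag(\beta_0(a)_j,0),\qquad f_j(1)=\diag(\beta_1(a)_j,\lambda_j)\qquad(a\in E,\ \lambda\in\C^l).
\]
By \eqref{ktheory}, $K_1(C^\sharp)=0$. We claim that every homomorphism $\rho\colon C\to D$ is a pointwise limit of restrictions of homomorphisms from the unitization of $C^\sharp$ to $D$.

Let $C'$ be the ideal of $C^\sharp$ on which $\lambda=0$. Let $h_j\in C^\sharp$ be the element that equals $\diag(0,t)$ on the $j$th edge and zero on the others, with $a=0$. Then $C^\sharp=C'+\sum_j\C h_j$ and $h_j-h_j^2\in C'$. Embed $C'$ in $\M_{l+1}(C)$, with blocks numbered $0,\dots,l$, as follows: over the $j$th edge, put the first $n_j$ coordinates in block $0$, and the new coordinate in the first place of block $j$. This is possible because the new row and column vanish at both ends.

Composing with $\rho$, we obtain an action of $C'$ by compact operators on the Hilbert module $D^{l+1}$. Since $C'$ has a block diagonal approximate unit, the essential submodule has the form $H_0\oplus\dots\oplus H_l$. The action on this submodule extends to $C^\sharp$, with $h_j$ supported on $H_j$. Enlarge $H_0$ to $D$, on which the $h_j$ act as zero. For $j\ge1$, enlarge $H_j$ to $H_j\oplus D\oplus D^3$, letting $C^\sharp$ act on the new summand $D$ by the character $\lambda_j$, and on $D^3$ by zero. By Kasparov's stabilization theorem, $H_j\oplus D\cong D$. We have obtained a homomorphism
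\[
\rho^\sharp\colon C^\sharp\to\M_{4l+1}(\cM(D)),\qquad \rho^\sharp|_C=\rho\oplus0,\qquad \rho^\sharp(C')\subseteq\M_{4l+1}(D).
\]

In its own $4\times4$ block, $\rho^\sharp(h_j)$ has corona image $p_j\oplus0_3$, where the projection $p_j$ dominates a projection equivalent to $1$. So $p_j$ is full and properly infinite. As $K_0(\cQ(D))=K_1(D)=0$, it is equivalent to $1$. Hence there is a unitary $w_j\in\M_4(\cM(D))$ with $\rho^\sharp(h_j)-w_j(1\oplus0_3)w_j^*\in\M_4(D)$. The projections
\[
q_n=r_n\oplus\bigoplus_{j=1}^l w_j(r_n\otimes1_4)w_j^*
\]
therefore form an approximate unit of $\M_{4l+1}(D)$ that asymptotically commutes with $\rho^\sharp(C^\sharp)$. By semiprojectivity, the maps $q_n\rho^\sharp(\cdot)q_n$ are asymptotically equal to homomorphisms $C^\sharp\to q_n\M_{4l+1}(D)q_n$. These extend to the unitization, and they converge on $C$ to $\rho\oplus0$. Since $D$ is stable, there are isomorphisms $\M_{4l+1}(D)\to D$ whose restrictions to the first corner converge pointwise to the identity. This proves the claim.

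Now write $D=\varinjlim C_n$ with each $C_n$ a complex. By the claim and semiprojectivity, on any finite subset of $C_n$ and to any tolerance, some connecting map $C_n\to C_m$ is approximated by a homomorphism factoring through the unitization of $C_n^\sharp$. Choosing such factorizations inductively, the approximate intertwining argument of \cite[Section 2]{elliott} identifies $D$ with the limit of a sequence
\[
C_{n_1}\to (C_{n_1}^\sharp)^\sim\to C_{n_2}\to (C_{n_2}^\sharp)^\sim\to\cdots.
\]
The last assertion follows from Proposition \ref{known}(i).
\end{proof}

\section{The invariant $\hCu$}
Let $A$ have stable rank one. Set $G=K_1(A)$ and $J_A=\widetilde A\otimes\K$, and let $\K_G$ be the algebra of compact operators on $\ell^2(G)$, with matrix units $e_{g,h}$. For each $g\in G=K_0(\cQ(J_A))$, choose a full properly infinite projection $p_g\in\cQ(J_A)$ of class $g$. Let
\[
R_A\subseteq\cM(J_A)\otimes\K_G
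\]
be the preimage of the closed span of the projections $\delta_g=p_g\otimes e_{g,g}$. With $I_A=J_A\otimes\K_G$, we have an extension
\[
0\to I_A\to R_A\to c_0(G)\to0.
\]
We identify $\widetilde A$ with the corner $\widetilde A\otimes e_{1,1}\otimes e_{0,0}$ of $R_A$, and denote its unit by $1_{\widetilde A}$. We also identify $R_A$ with the first corner of $R_A\otimes\K$.

The quotient map induces a \emph{degree} map $\deg\colon\Cu(R_A)\to(\N\cup\{\infty\})^G$. This is the quotient of $\Cu(R_A)$ by the ideal generated by $[1_{\widetilde A}]$, so it is not additional data. A \emph{test pair} is a pair $x'\ll x$ with $\deg x'=\deg x$. Its degree lies in the monoid $\N[G]$ of finitely supported $\N$-valued functions. Between any $x'\ll x=[a]$ there lies a test pair, namely $[(a-t)_+]\ll[(a-s)_+]$ for small $0<s<t$ such that $[s,t]$ misses the spectrum of the image of $a$ in $c_0(G)\otimes\K$.

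\begin{definition}\label{invariant}
Set $\hCu(A)=(\Cu(R_A),[1_{\widetilde A}],\Cu(A))$. A morphism $\hCu(A)\to\hCu(B)$ is a Cuntz morphism $\alpha\colon\Cu(R_A)\to\Cu(R_B)$ with $\alpha[1_{\widetilde A}]=[1_{\widetilde B}]$ and $\alpha(\Cu(A))\subseteq\Cu(B)$. Two morphisms $\alpha$ and $\beta$ are equivalent if, for every finite set of test pairs, there are additive maps $\eta,\eta'\colon\N[G]\to\mathrm V(R_B)$ such that
\begin{equation}\label{equivalent}
\begin{aligned}
\alpha(x')+\eta(\deg x)&\le\beta(x)+\eta'(\deg x),\\
\beta(x')+\eta'(\deg x)&\le\alpha(x)+\eta(\deg x)
\end{aligned}
\end{equation}
for all pairs $x'\ll x$ in the set.
\end{definition}

\begin{definition}
A prolongation of a homomorphism $\phi\colon A\to B$ is a homomorphism $\Phi\colon R_A\to R_B\otimes\K$ that extends the unitization $\widetilde\phi\colon\widetilde A\to\widetilde B$. In this case we say that $\phi$ induces the morphism $\Cu(\Phi)$.
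\end{definition}

For the rest of this section, $A$ and $B$ have stable rank one and $A$ is separable.

\begin{lemma}\label{resolution}
The algebra $R_B$ has stable rank one. For each $g\in G$, the projection $\diag(\delta_g,\delta_{-g},0,\dots,0)$ lifts to a projection $P_g\in\M_8(R_A)$. If $A\in\cN$, then $\Cu$ classifies homomorphisms from $R_A$.
\end{lemma}
\begin{proof}
The index maps of $R_A$ and $R_B$ are zero, since the quotients have trivial $K_1$. This gives the first assertion. The projection $p_g\oplus p_{-g}$ is full, properly infinite, and of class zero. So $\delta_g\oplus\delta_{-g}$ is equivalent in $\M_2(\cQ(J_A)\otimes\K_G)$ to the liftable projection $(1\otimes e_{0,0})\oplus0$. After passing to $\M_8$ the two are homotopic, so the former lifts to a projection too. The lift belongs to $\M_8(R_A)$ by the definition of $R_A$.

If $A\in\cN$, then $R_A\in\cN$ by Theorem \ref{structure}(i). The exponential map sends $[\delta_g]$ to $g$, so it is surjective and $K_1(R_A)=0$. The projections $1_{\widetilde A}$ and $P_g$ generate $R_A\otimes\K$ as an ideal. Thus Proposition \ref{trivial} applies.
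\end{proof}

\begin{lemma}\label{prolong}
Every homomorphism $\phi\colon A\to B$ has a prolongation $\Phi$. If $\phi$ is an isomorphism, then $\Phi$ may be chosen so that $\Cu(\Phi)$ is an isomorphism. In particular, up to isomorphism, $\hCu(A)$ does not depend on the choice of the $p_g$.
\end{lemma}
\begin{proof}
The map $J_A\to J_B$ induced by $\widetilde\phi$ is nondegenerate. It therefore extends to unital maps $\bar\phi$ of the multiplier and corona algebras. The projection $\bar\phi(p_g)$ is full, properly infinite, and of class $\phi_*g$. Choose a unitary $w_g\in\M_4(\cM(J_B))$ whose image conjugates $\bar\phi(p_g)\oplus0_3$ to $p_{\phi_*g}\oplus0_3$. The formula
\[
m\otimes e_{g,h}\mapsto w_g(\bar\phi(m)\oplus0_3)w_h^*\otimes e_{\phi_*g,\phi_*h}\otimes e_{g,h}
\]
defines a homomorphism on $\cM(J_A)\otimes\K_G$. It restricts to a map $\Phi_0$ from $R_A$ to $\M_4(R_B)\otimes\K_G$, which we regard as a full corner of $R_B\otimes\K$. On $\widetilde A$ we have $\Phi_0=v\widetilde\phi(\cdot)v^*$ for a partial isometry $v\in R_B\otimes\K$ with $v^*v=1_{\widetilde B}$. By stable rank one, $v$ extends to a unitary of the unitization. Conjugating $\Phi_0$ by its adjoint gives a prolongation.

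Suppose that $\phi$ is an isomorphism. Then $\Phi_0(I_A)$ is a full corner of $\M_4(I_B)\otimes\K_G$, cut out by a multiplier projection that acts as a unit on $\Phi_0(R_A)$. Modulo this ideal, $\Phi_0(R_A)$ is spanned by one minimal projection from each simple summand of the quotient. It follows that $\Phi_0(R_A)$ is a full hereditary subalgebra. Since $\Phi_0$ is injective, $\Cu(\Phi_0)$ is an isomorphism.
\end{proof}

The next lemma explains the translations in \eqref{equivalent}. It is a Cuntz semigroup version of the difference construction for a pair of homomorphisms in K-theory.

\begin{lemma}\label{shift}
Let $\Phi,\Psi\colon R_A\to D$ be homomorphisms that agree on $I_A$. Then there are additive maps $\eta,\eta'\colon\N[G]\to\mathrm V(D)$ such that
\[
\Cu(\Phi)(x)+\eta(\deg x)=\Cu(\Psi)(x)+\eta'(\deg x)
\]
whenever $\deg x\in\N[G]$.
\end{lemma}
\begin{proof}
Write $R=R_A\otimes\K$ and $I=I_A\otimes\K$. Let $R^{(n)}\subseteq\M_n(R)$ consist of the matrices whose off-diagonal entries lie in $I$. Given $\Theta_1,\dots,\Theta_n\in\{\Phi,\Psi\}$, applying $\Theta_i$ to the $i$th row defines a homomorphism $(\Theta_1,\dots,\Theta_n)$ on $R^{(n)}$, because $\Phi$ and $\Psi$ agree on $I$. We have $P_g\in R^{(8)}$, and we set
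\[
\eta(g)=[\Psi(P_g)],\qquad\eta'(g)=[(\Phi,\Psi,\dots,\Psi)(P_g)].
\]

Let $x=[a]$ have degree $d\in\N[G]$. Let $P\in R^{(8)}$ be the direct sum, formed in the factor $\K$, of $d(g)$ copies of each $P_g$. By functional calculus we may assume that the image of $a$ in $R/I$ is a projection. The unitary group of $(R/I)^\sim$ is connected, so after conjugating $a$ we may also assume that $a-P_{1,1}\in I$. Then $m=a\oplus P\in R^{(9)}$ has the form
\[
m=m_0+b,\qquad m_0=\diag(a,a,P_{2,2},0,\dots,0),\qquad b\in\M_9(I).
\]
Let $\sigma\in\M_9$ transpose the first two coordinates, and let $(e_n)$ be a quasicentral approximate unit of $I$. The unitaries
\[
U_n=\exp\bigl(\pi i\,e_n\otimes\tfrac12(1-\sigma)\bigr)\in1+\M_9(I)
\]
asymptotically commute with $m_0$, and $U_nbU_n^*\to\sigma b\sigma$. Hence $U_nmU_n^*\to\sigma m\sigma$, so $m$ and $\sigma m\sigma$ are Cuntz equivalent in $R^{(9)}$. Apply $(\Phi,\Psi,\dots,\Psi)$ to both. The first image is $\Phi(a)\oplus\Psi(P)$. The second is conjugate by $\sigma$ to $\Psi(a)\oplus(\Phi,\Psi,\dots,\Psi)(P)$. This gives the required identity.
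\end{proof}

\begin{proposition}\label{welldefined}
If $\Phi$ and $\Psi$ are prolongations of approximately unitarily equivalent homomorphisms $\phi,\psi\colon A\to B$, then $\Cu(\Phi)$ and $\Cu(\Psi)$ are equivalent.
\end{proposition}
\begin{proof}
Set $L=R_B\otimes\K$, and write $I_A=\widetilde A\otimes\K$ with $\widetilde A$ as the first corner. Suppose that a unitary $u\in\widetilde B$ approximately conjugates $\widetilde\psi$ to $\widetilde\phi$. The partial isometry
\[
\sum_{i=1}^k\Phi(1\otimes e_{i,1})\,u\,\Psi(1\otimes e_{1,i})
\]
extends to a unitary of $\widetilde L$ that approximately conjugates $\Psi$ to $\Phi$ on $\M_k(\widetilde A)$. So there are unitaries $u_n\in\widetilde L$ with $u_n\Psi(\cdot)u_n^*\to\Phi$ pointwise on $I_A$.

Apply Lemma \ref{shift} to the homomorphisms into $\prod L/\bigoplus L$ given by the constant sequence $\Phi$ and by $(u_n\Psi(\cdot)u_n^*)_n$. Lift the projections representing $\eta(g)$ and $\eta'(g)$ to sequences of projections. This gives additive maps $\eta_n,\eta_n'\colon\N[G]\to\mathrm V(R_B)$. A subequivalence $[(a_n)]\le[(b_n)]$ in the sequence algebra implies, for each $\epsilon>0$, that $[(a_n-\epsilon)_+]\le[b_n]$ for large $n$. Hence each test pair satisfies \eqref{equivalent}, with $\eta_n$ and $\eta_n'$, for all large $n$.
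\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{iso}}
\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{structure} and Lemma \ref{resolution}, $\Cu$ classifies homomorphisms from $R_A$. Let $\alpha$ be a morphism. The algebra $L=R_B\otimes\K$ has stable rank one, and it is stable, so the scale condition is automatic. Thus $\alpha=\Cu(\Phi)$ for some $\Phi\colon R_A\to L$. Since $[\Phi(1_{\widetilde A})]=[1_{\widetilde B}]$, after a unitary conjugation we have $\Phi(1_{\widetilde A})=1_{\widetilde B}$. Then $\Phi(\widetilde A)\subseteq1_{\widetilde B}L1_{\widetilde B}=\widetilde B$. As $\alpha(\Cu(A))\subseteq\Cu(B)$, we have $\Phi(A)\subseteq B$. So $\Phi$ prolongs $\phi=\Phi|_A$, and $\phi$ induces $\alpha$.

Proposition \ref{welldefined} gives one direction of the second assertion. For the other, let $\Phi$ and $\Psi$ prolong $\phi$ and $\psi$, and suppose that $\Cu(\Phi)$ and $\Cu(\Psi)$ are equivalent. Fix a cofinal sequence of test pairs, and choose $\eta_n,\eta_n'$ satisfying \eqref{equivalent} for the first $n$ of them. Let $\rho_n\colon R_A\to c_0(G)\to L$ send the $\delta_g$ to orthogonal projections with classes $\eta_n(g)$, and define $\rho_n'$ in the same way from $\eta_n'$. Then $\Phi\oplus\rho_n$ and $\Psi\oplus\rho_n'$ satisfy the hypothesis of Lemma \ref{sequence}.

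The resulting homomorphisms from $R_A$ to $\prod\M_2(\widetilde L)/\bigoplus\M_2(\widetilde L)$ thus agree on $\Cu$, and so are approximately unitarily equivalent. Restrict them to $A$, on which $\rho_n$ and $\rho_n'$ vanish, and lift the unitaries. We find that $\phi\oplus0$ and $\psi\oplus0$ are approximately unitarily equivalent in $\M_2(\widetilde L)$. By Proposition \ref{known}(iii), they are so in $B$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{iso}]
Necessity is contained in Lemma \ref{prolong}. Conversely, let $\alpha\colon\hCu(A)\to\hCu(B)$ be an isomorphism, and let $\phi$ and $\psi$ induce $\alpha$ and $\alpha^{-1}$. A composite of prolongations is a prolongation, once $\K\otimes\K$ is identified with $\K$. Hence $\psi\phi$ and $\phi\psi$ induce the identity morphisms, and they are approximately inner by Theorem \ref{main}. By approximate intertwining \cite[Section 2]{elliott}, $\phi$ is approximately unitarily equivalent to an isomorphism.
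\end{proof}

\section{Proof of Theorem \ref{range}}
Let us refer to the condition on $K_0$ of the quotients in Theorem \ref{range}(i) as (G).

\subsection{Sufficiency}
We show that (G) allows $\Cu^\sim(A)$ to be reconstructed from $\Cu(A)$.

\begin{lemma}\label{difference}
Let $A\in\cN$ satisfy (G), and let $x'\ll x$ in $\Cu^\sim(A)$. Then there are $y'\ll y$ and $z$ in $\Cu(A)$ such that $x'+y\le z\le x+y'$.
\end{lemma}
\begin{proof}
Write $A=\varinjlim C_n$ with each $C_n$ a complex. By continuity of $\Cu^\sim$, there are $0<\epsilon<1$ and a positive matrix $a$ over some $\widetilde C_n$, whose scalar part is a projection of rank $r$, such that the elements $x_t=[(a-t)_+]-r[1]$ satisfy $x'\le x_\epsilon\le x_0\le x$ in $\Cu^\sim(A)$. Let $f\ge0$ be a continuous function that is nonzero exactly on $(0,\epsilon)$. Modulo the ideal generated by the entries of $f(a)$, the element $x_0$ is a $K_0$-class. By (G), after increasing $n$, this class has the form $[p]-[q]$ for projections $p,q$ over the corresponding quotient of $C=C_n$.

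Let $U$ be the open set of irreducible representations of $C$ that do not annihilate $f(a)$. The rank function $x_0-x_\epsilon$ is at least $1$ on $U$. If $b$ is a positive lift of $q$, then $x_0+[b]+\infty[f(a)]\ge0$ pointwise. Since $0$ is compact, there are a direct sum $c$ of $b$ and finitely many copies of $f(a)$, and $0<\delta<1$, such that $y_0=[(c-\delta)_+]$ satisfies $x_0+y_0\ge0$. Decrease $\delta$ so that it is not an eigenvalue of $c$ at any vertex.

Outside $U$ the element $c$ is a projection. So the points at which $\delta$ is an eigenvalue of $c$ form a compact subset of the open edges, contained in $U$. Off this set, $y_0$ is locally constant on each closed edge. Cover the set by the interiors of finitely many disjoint closed intervals, lying in the open edges and in $U$.

Define lower semicontinuous functions $y$ and $y'$ as follows. Outside these intervals both equal $y_0$. On each interval, $y$ rises from the initial value of $y_0$ to the maximum of $y_0$ on the interval, and then falls to the final value of $y_0$. It does so by unit steps at distinct interior points, placed in neighbourhoods of the two ends on which $y_0$ is constant. The function $y'$ is obtained by moving each step slightly inwards. Then $y,y'\in\Cu(C)$ and $y_0\le y'$. Each point $t$ of an edge has a neighbourhood on which $y'\le y(t)$, so $y'\ll y$ by compactness. Also, $y-y'$ is at most $1$ and vanishes outside $U$. Thus $z=x_0+y'$ is positive and $x_\epsilon+y\le z$. Now pass to $A$.
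\end{proof}

\begin{lemma}\label{extend}
Let $A\in\cN$ satisfy (G), and let $B$ have stable rank one. Then every Cuntz morphism $\alpha\colon\Cu(A)\to\Cu(B)$ extends uniquely to a Cuntz morphism $\Cu^\sim(A)\to\Cu^\sim(B)$.
\end{lemma}
\begin{proof}
Call $w\in\Cu^\sim(B)$ \emph{admissible} for a pair $x'\ll x$ in $\Cu^\sim(A)$ if there are $y_0\ll y_1\ll y_2\ll y_3$ and $z$ in $\Cu(A)$ such that
\[
x'+y_3\le z\le x+y_0,\qquad w+\alpha(y_1)\le\alpha(z)\le w+\alpha(y_2).
\]
Every pair has an admissible element. Indeed, Lemma \ref{difference} provides $z$ and the $y_i$. Choose a positive $b\in\M_k(B)$ and $\epsilon>0$ with $\alpha(y_1)\le[(b-\epsilon)_+]\le[b]\le\alpha(y_2)$. Then $w=\alpha(z)+[(\epsilon1_k-b)_+]-k[1]$ is admissible, because $(\epsilon1_k-b)_+$ is orthogonal to $(b-\epsilon)_+$ and its sum with $b$ is invertible.

Admissibility is compatible with sums. Next let $w$ and $\bar w$ be admissible for $x'\ll x$ and $\bar x'\ll\bar x$, and suppose that $x\ll\bar x'$. With the obvious notation,
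\[
z+\bar y_2\le x+y_0+\bar y_2\ll\bar x'+y_1+\bar y_3\le\bar z+y_1.
\]
Applying $\alpha$ gives $w+\alpha(y_1+\bar y_2)\ll\bar w+\alpha(y_1+\bar y_2)$, and hence $w\ll\bar w$.

Write $x=\sup x_n$ with $x_n\ll x_{n+1}$, and choose $w_n$ admissible for $x_{2n}\ll x_{2n+1}$. By what was just shown, $(w_n)$ is increasing, and $\widetilde\alpha(x)=\sup w_n$ is independent of the choices, order preserving, and additive. Since $w_n\le\widetilde\alpha(x_{2n+2})$, the map $\widetilde\alpha$ preserves suprema. If $x'\ll x$, then $\widetilde\alpha(x')\le w_n\ll\widetilde\alpha(x)$ for large $n$. So $\widetilde\alpha$ is a Cuntz morphism.

Finally, let $\beta$ be any Cuntz morphism extending $\alpha$, and let $w$ be admissible for $x'\ll x$. Then $\beta(x')+\alpha(y_3)\le w+\alpha(y_2)$ and $w+\alpha(y_1)\le\beta(x)+\alpha(y_0)$. By \eqref{cancel}, $\beta(x')\le w\le\beta(x)$, and so $\beta=\widetilde\alpha$. The same computation, with $x',x\in\Cu(A)$ and $\alpha$ in place of $\beta$, shows that $\widetilde\alpha$ does extend $\alpha$.
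\end{proof}

\subsection{Necessity}
As in Goodearl's construction \cite{goodearl}, we add point evaluations with large multiplicities. Let $A=\varinjlim(C_n,\gamma_{m,n})$ with each $C_n$ a complex. Any homomorphisms $\phi_n\colon C_n\to B_n$ determine a homomorphism $A\to\prod B_n/\bigoplus B_n$, which sends the image of $c\in C_m$ to $(\phi_n(\gamma_{m,n}(c)))_{n\ge m}$.

\begin{lemma}\label{evaluations}
Let $D_n$ be unital C*-algebras. Let $\rho_n,\rho_n'\colon C_n\to D_n$ be homomorphisms that agree on $\mathrm V(C_n)$. Then there are finite-dimensional representations $\sigma_n$ of $C_n$, regarded as taking values in scalar matrices over $D_n$, such that the homomorphisms $\phi$ and $\psi$ on $A$ determined by $\phi_n=\rho_n\oplus\sigma_n$ and $\psi_n=\rho_n'\oplus\sigma_n$ satisfy $\Cu(\phi)=\Cu(\psi)$.
\end{lemma}
\begin{proof}
Let $x'\ll x$ in $\Cu(C_n)$. Choose a positive matrix $a$ over $C_n$ and $\epsilon>0$ with $x'\le[(a-\epsilon)_+]\le[a]\le x$. If the spectrum of $a$ misses $(0,\epsilon)$, then $[a]\in\mathrm V(C_n)$, and \eqref{close} holds for every $\sigma_n$. Otherwise, some irreducible representation gives $a$ a strictly larger rank than $(a-\epsilon)_+$. The images of $x'$ under $\rho_n$ and $\rho_n'$ are at most $N[1]$ for some $N$, so \eqref{close} holds as soon as $\sigma_n$ contains $N$ copies of that representation.

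We can therefore arrange \eqref{close} for finitely many pairs at once. Do so for the images in $\Cu(C_n)$ of the first $n$ terms of a cofinal sequence of pairs in each $\Cu(C_m)$, $m\le n$. By Lemma \ref{sequence}, $\Cu(\phi)$ and $\Cu(\psi)$ agree on the image of each $\Cu(C_m)$, and hence on $\Cu(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
We have $A\in\cN$ by Theorem \ref{structure}. Unital algebras satisfy (G), so (ii) follows from (i), applied to $\widetilde A$, and Proposition \ref{known}(ii). Let us prove (i).

If $K_1(A)=0$, then Proposition \ref{trivial} applies to $\widetilde A$, and so $\Cu^\sim$ classifies homomorphisms from $A$. If (G) also holds, then Lemma \ref{extend} shows that $\Cu$ does too.

Suppose that $0\ne g\in K_1(A)$. Discarding finitely many stages, represent $g$ by compatible nonzero elements $g_n\in K_1(C_n)$. Fix $n$, and use the notation \eqref{complex} for $C_n$. There is a homomorphism $\chi\colon K_1(C_n)\to\Z/m$, for some $m\ge2$, with $\chi(g_n)\ne0$. Let the integers $m_1,\dots,m_l\ge0$ represent its values on the generators in \eqref{ktheory}, and consider the path of representations
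\[
\pi_t(f,a)=\bigoplus_{j=1}^l f_j(t)^{\oplus m_j},\qquad 0\le t\le1.
\]
By \eqref{ktheory}, each vertex has multiplicities in $\pi_0$ and $\pi_1$ that are congruent modulo $m$. Add a constant, possibly degenerate, representation of $E$, so that all these multiplicities and the total dimension become divisible by $m$. After conjugation by a path of unitaries, we obtain a homomorphism $\rho_n$ from $C_n$ to a matrix algebra $D_n$ over
\[
\{f\in \mathrm C([0,1],\M_m)\mid f(0),f(1)\in\C1\}.
\]
By \eqref{ktheory}, $K_1(D_n)=\Z/m$ and $K_1(\rho_n)=\chi$. Let $\rho_n'\colon C_n\to D_n$ be given by the constant path with the same initial point. Then $K_1(\rho_n')=0$. Projections over $D_n$ are classified by rank, so Lemma \ref{evaluations} applies. It gives homomorphisms $\phi,\psi$ into an algebra of stable rank one with $\Cu(\phi)=\Cu(\psi)$. If they were approximately unitarily equivalent, then, evaluating at a unitary representing $g$, we would get $K_1(\phi_n)(g_n)=K_1(\psi_n)(g_n)$ for large $n$. But the left side is nonzero and the right side is zero.

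Finally, suppose that (G) fails. The uniqueness part of classification by $\Cu$ passes to quotients. So we may assume that some $\kappa\in K_0(A)$ is not a difference of classes of projections of $A\otimes\K$. Represent it by compatible elements $\kappa_n\in K_0(C_n)\subseteq\Z^k$. Then $\kappa_n$ lies outside the subgroup $W_n$ generated by projections. So does each positive multiple of $\kappa_n$: if $r\kappa_n=[p]-[q]$, then $\kappa_n+[q]$ is a nonnegative vector, and hence is the class of a projection. Therefore some homomorphism $\Z^k\to\Z$ vanishes on $W_n$ but not on $\kappa_n$.

Write this homomorphism as the difference of the rank functions of two finite-dimensional representations $\rho_n,\rho_n'$ factoring through $E$, padded with zeros to the same size. Lemma \ref{evaluations} again gives $\phi$ and $\psi$ with $\Cu(\phi)=\Cu(\psi)$. They are not approximately unitarily equivalent, since $K_0(\phi_n)(\kappa_n)\ne K_0(\psi_n)(\kappa_n)$ for all $n$.
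\end{proof}

\subsection{Remarks}
Let $A$ be a sequential inductive limit of separable continuous-trace C*-algebras with spectra of dimension at most one. By Dixmier--Douady theory, each quotient of $A$ is a limit of algebras stably isomorphic to $\mathrm C_0(Y)$ with $\dim Y\le1$. The group $K_0(\mathrm C_0(Y))=\mathrm C_c(Y,\Z)$ is generated by projections, so (G) holds. Thus $\Cu$ classifies homomorphisms from $A$ if and only if $K_1(A)=0$. Since trees and trees with a point removed have trivial $K_1$, this contains \cite[Theorem 1]{ces}.

The assumption of stable rank one on the building blocks cannot be dropped from Theorem \ref{range}. The Toeplitz algebra is unital, of type I, and has trivial $K_1$. However, it has $\mathrm C(\T)$ as a quotient, so $\Cu$ does not classify homomorphisms from it.

We have not expressed $\hCu$ in terms of traces and determinants. In particular, our results do not decide the conjecture of \cite{cantier2} on the Hausdorffized unitary Cuntz semigroup.

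\end{document}
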